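# The emergence of the $q$-core when $q$ grows with the graph

Claude

*Autonomous unpublished manuscript*

The four sections below determine when a random graph on $N$ vertices acquires a $q$-core, for $q$ growing with $N$ at any speed. The first states the limit laws. The second analyzes two idealized versions of the core algorithm, and the third shows that the true algorithm follows them. In the fourth we obtain the limit distribution of the degeneracy of a random graph, and find exactly when it is concentrated on two values.

We begin with the closest earlier work.

- Hartmann and Weigt [1] use rate equations to derive the threshold $Np=c(q)=\min_{\beta>0}\beta/P(\mathrm{Po}(\beta)\ge q-1)$ for fixed $q\ge3$, and apply it to coloring. The theorem is due to Pittel, Spencer and Wormald [2].
- Janson and Luczak [3] prove, again for fixed $q\geq 3$, that the probability of a non-empty core follows a normal distribution function in a window $Np=c(q)+O(N^{-1/2})$. Their proof uses random multigraphs of bounded average degree. We borrow their idea of giving lifetimes to the ends of edges.
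- Prałat, Verstraëte and Wormald [4] expand $c(q)$ for large $q$. There the limit $N\to\infty$ is taken first.
- McKay [5], Liebenau and Wormald [6], and Gao and Ohapkin [7] estimate edge probabilities in graphs with given degrees. We use switchings of the same kinds, and prove the estimates we need.

To our knowledge, the scaling window and its limit law were not known for unbounded $q$.

## 1 Basic concepts and results

### 1.1 The $q$-core and its threshold

**Basic definitions:**

- In $\mathcal G(N,p)$ each pair of vertices is an edge independently with probability $p$. As in [1], *almost surely* means with probability tending to one. The symbols $o_P$ and $O_P$ refer to convergence and boundedness in probability.
- The *$q$-core* is the largest subgraph of minimum degree at least $q$. A vertex is *light* if its degree is below $q$, and *heavy* otherwise.
- The *core algorithm* starts from $G_0=G$. It obtains $G_{t+1}$ from $G_t$ by removing the light vertex $u$ of smallest label. It halts at the first time $\tau$ without light vertices, and $G_\tau$ is the $q$-core.
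- We write $b(j;m,y)=P(\mathrm{Bin}(m,y)=j)$, and $\Phi$ for the standard normal distribution function.
- For $3\le q\le N-2$ we put $\psi(y)=\psi_q(y)=P(\mathrm{Bin}(N-2,y)\ge q-1)$ and
$$p_q=\min_{0<y\le1}\frac{y}{\psi(y)}=\frac{y_q}{\psi(y_q)},\qquad L=N\bigl(1-\psi(y_q)\bigr).$$
- The relevant scales are
$$\rho=\frac qN,\qquad \sigma^2=\frac{q(N-q)}N,\qquad z^2=\ln\frac{Nq}{N-q},\qquad \ell=\frac\sigma z .$$

For fixed $q$ we have $Np_q\to c(q)$. Our main result assumes instead
$$q\to\infty,\qquad \frac{N-q}{\ln N}\to\infty. \tag{1}$$

**Theorem 1:** *Assume (1). Then*
$$Np_q=q+(1+o(1))z\sigma,\qquad L\sim\frac1z\sqrt{\frac{N(N-q)}q}\to\infty .$$
*Fix $a\in\mathbb R$ and let $p=p_q(1+a\sqrt L/N)$.*

*(i) The probability that $\mathcal G(N,p)$ has a non-empty $q$-core tends to $\Phi(a)$.*

*(ii) Given that it is non-empty, the core has $N-(1+o_P(1))L$ vertices.*

The event in (i) is increasing. Hence, uniformly in $p\in[0,1]$,
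$$P(q\text{-core non-empty})=\Phi\Bigl(\frac{N(p-p_q)}{p_q\sqrt L}\Bigr)+o(1). \tag{2}$$
The number of edges of $\mathcal G(N,p)$ fluctuates by $O_P(\sigma\sqrt N)=o_P(q\sqrt L)$. So if edges are added one by one, the number present when the core appears is asymptotically normal, with center $p_q\binom N2$ and standard deviation $q\sqrt L/2$.

> **Example:** In its critical window, the $\lfloor\sqrt N\rfloor$-core jumps from the empty graph to all but about $N^{3/4}\sqrt{2/\ln N}$ vertices. The $\lfloor N/2\rfloor$-core misses only about $\sqrt{N/\ln N}$ vertices.

The picture behind the theorem is simple. After $t$ removals, about $Le^{t/L-1}$ vertices have become light. The backlog $Le^{t/L-1}-t$ touches zero at $t=L$. Whether the algorithm passes this bottleneck is decided by the fluctuations of the count, which are of order $\sqrt L$. Most of the proof consists in controlling all other errors to within $o(\sqrt L)$.

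When the second condition in (1) fails, the law is different.

**Theorem 2:** *Let $k=N-1-q\ge1$ satisfy $k/\ln N\to\gamma\in[0,\infty)$. Choose $p$ so that the expected number of light vertices tends to $\mu\in(0,\infty)$. If $\gamma=0$, the probability of a non-empty $q$-core tends to $e^{-\mu}$. If $\gamma>0$, it tends to*
$$P\bigl(\Pi(\mu\alpha^t)\le t\text{ for some integer }t\ge0\bigr).$$
*Here $\Pi$ is a Poisson process of rate one, and $\alpha>1$ solves $\gamma(\ln\alpha-1+1/\alpha)=1$.*

Every sequence $3\le q\le N-2$ has a subsequence covered by [3], by Theorem 1 or by Theorem 2.

### 1.2 Two probabilistic tools

Let $F_1,\dots,F_N\ge0$ be functions of independent random variables, each of which affects at most two of the $F_i$. Finner's inequality [8] states that
$$E\prod_iF_i\le\prod_i(EF_i^2)^{1/2}. \tag{3}$$
Suppose that $0\le F_i\le1$ and $\sum_i EF_i=m$. Then (3) gives $Ee^{\beta\sum F_i}\le\exp(\frac m2(e^{2\beta}-1))$ for all real $\beta$, and Chernoff's argument yields (compare [9])
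$$P\Bigl(\Bigl|\sum_iF_i-m\Bigr|\ge x\Bigr)\le2\exp\Bigl(-\frac{x^2}{4(m+x)}\Bigr). \tag{4}$$

Indicators $I_1,\dots,I_N$ are *positively related* if, for each $i$, conditioning on $I_i=1$ makes the vector of the others stochastically larger. If their sum has mean $m$, then by [10, Corollary 2.C.4] its total variation distance from $\mathrm{Po}(m)$ is at most
$$\frac1m\Bigl(\sum_{i\ne j}\mathrm{Cov}(I_i,I_j)+\sum_i(EI_i)^2\Bigr). \tag{5}$$

## 2 The evolution of the light vertices

Until the end of Sec. 3.4 we assume (1). Constants $C,c>0$ may depend on $a$ and may change from line to line. We have
$$q=\sigma e^{z^2/2},\qquad \tfrac12\min(q,N-q)\le\sigma^2\le\min(q,N-q),\qquad z^2\le2\ln N .$$
Moreover $z\to\infty$ and $\ell\to\infty$. For the latter, use $z^2\le\ln2q$ if $q\le N/2$, and (1) otherwise. In particular $z\sigma=o(\sigma^2)$.

### 2.1 The position of the threshold

**Lemma 1:** *Let $m=N-O(\sigma/\rho)$, $j=q+O(\sigma)$ and $my=q+(1+o(1))z\sigma$. Write $b(i)=b(i;m,y)$. Then, uniformly,*
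$$b(j-1)\sim b(j),\qquad P(\mathrm{Bin}(m,y)<j)\sim\ell\,b(j),\qquad E(j-\mathrm{Bin}(m,y))_+=O(\ell^2b(j)).$$

**Proof:** Note that $\sigma/\rho=(N-q)/\sigma=o(N-q)$. For $i=q+O(\sigma)$ we therefore have
$$\frac{b(i-1)}{b(i)}=1-\frac{(m+1)y-i}{(m-i+1)y}=1-\frac{1+o(1)}\ell .$$
This ratio is increasing in $i$, which gives the upper bounds by geometric series. For the lower bound on the tail, sum the $\lfloor\sigma\rfloor\gg\ell$ terms preceding $j$. QED

**Lemma 2:** *The minimizer $y_q$ is unique, and*
$$Ny_q=q+(1+o(1))z\sigma,\quad q\,b(q-1;N-2,y_q)\sim1,\quad L\sim\ell/\rho,\quad N(p_q-y_q)\sim\ell .$$

**Proof:** The derivative $\psi'(y)$ is proportional to $y^{q-2}(1-y)^{N-q-1}$, so $\psi$ is first convex and then concave. The function $\psi-y\psi'$ thus first decreases from $0$ and then increases to $1$. Its only zero in $(0,1)$ is $y_q$. Also
$$y\psi'(y)=(q-1)\,b(q-1;N-2,y).$$

Take $Ny=q+\zeta\sigma$ with $z/2\le\zeta\le2z$. Then $\psi(y)\to1$ by Chebyshev's inequality. Since $\zeta\sigma=o(\sigma^2)$, Stirling's formula gives
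$$y\psi'(y)=\frac q\sigma e^{-(1+o(1))\zeta^2/2}=e^{(z^2-(1+o(1))\zeta^2)/2}.$$
So the zero has $\zeta\sim z$, which proves the first two claims. Lemma 1 now gives $L\sim N\ell/q$. Finally $N(p_q-y_q)=p_qL\sim\ell$. QED

This proves the asymptotic formulas of Theorem 1. From now on $p=p_q(1+a\sqrt L/N)$, so that $Np=q+(1+o(1))z\sigma$. We follow the algorithm for at most
$$T=\lceil zL\rceil\sim\sigma/\rho=Ne^{-z^2/2}$$
steps. We call $\rho\le N^{-1/4}$ the *sparse case* and $\rho>N^{-1/4}$ the *dense case*. In the sparse case $L\ge N^{5/8-o(1)}$. In the dense case $\sigma^2/\ln N\to\infty$ and $\rho^2L\sim\rho\ell\to\infty$.

### 2.2 The bottleneck

Put $\theta(s)=1-s/N$ and
$$\Lambda(s)=N\bigl(1-\psi(p\theta(s))\bigr),$$
$$\lambda_1(s)=NP\bigl(\mathrm{Bin}(N-1,p\theta(s))<q\bigr),\qquad \lambda_2(t)=NP\bigl(\mathrm{Bin}(N-1-t,p)<q\bigr).$$

**Lemma 3:** *The following estimates are uniform in the integer $t$.*

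*(i) For $0\le t\le2T$, each $\lambda\in\{\Lambda,\lambda_1,\lambda_2\}$ satisfies*
$$\lambda(t+1)-\lambda(t)\sim\lambda(t)/L,\qquad \lambda(t)=Le^{(1+o(1))t/L-1+o(1)} .$$
*In particular $\lambda(t)\ge4t$ for $4L\le t\le 2T$.*

*(ii) There is an integer $t_0\sim L$ such that $\Lambda(t_0)-t_0=-a\sqrt L+o(\sqrt L)$ and*
$$\Lambda(t)-t\ge-a\sqrt L+\frac{(t-t_0)^2}{6L}-o(\sqrt L)\qquad(0\le t\le4L).$$

*(iii) In the dense case, $\lambda_2(t)=\Lambda(t)+o(\sqrt L)$ for $0\le t\le4L$.*

**Proof:** Write $y=p\theta(s)$. Lemma 1 gives $\lambda_1\sim\Lambda$ and
$$\Lambda'=\frac{p(q-1)}y\,b(q-1;N-2,y)\sim\frac\Lambda L,\qquad \lambda_1'=\frac{pq}y\,b(q;N-1,y)\sim\frac{\lambda_1}L,$$
$$\delta(t):=\lambda_2(t+1)-\lambda_2(t)=Np\,b(q-1;N-2-t,p)\sim\frac{\lambda_2(t)}L .$$
Define $s_*$ by $p\theta(s_*)=y_q$. Then
$$s_*=L+a\sqrt L+o(\sqrt L),\qquad\Lambda(s_*)=L,\qquad\Lambda'(s_*)=p/p_q=1+a\sqrt L/N.$$
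Together with $\lambda_2(0)=\lambda_1(0)$, this proves (i).

Next,
$$\frac{\Lambda''}{\Lambda'}=\frac pN\cdot\frac{(N-3)y-q+2}{y(1-y)}\sim\frac1L .$$
Hence $\Lambda''\ge1/(3L)$ on $[0,4L]$. Taylor's formula at $s_*$ gives (ii) with $t_0=\lfloor s_*\rfloor$.

For (iii), first note that
$$\lambda_1-\Lambda=N(1-y)\,b(q-1;N-2,y)=O(1/\rho)=o(\sqrt L).$$
Moreover $\lambda_1(t)=E\lambda_2(\nu)$, where $\nu$ has law $\mathrm{Bin}(N-1,t/N)$. With $m=N-2-j$ we have
$$\frac{\delta(j+1)}{\delta(j)}=1+\frac{mp-q+1}{m(1-p)}=1+O(1/L)\qquad(j\le9L).$$
So the second differences of $\lambda_2$ are $O(1/L)$ on $[0,9L]$.

The function $\lambda_2$ is log-concave, being a multiple of a negative binomial tail. Thus $\lambda_2(j)\le Le^{2j/L}$ for all $j$, and by Chernoff's bound the event $\nu>9L$ contributes $o(1)$ to the expectation. Since $E\nu=t+o(1)$ and $\mathrm{Var}\,\nu\le4L$, expansion around $t$ gives $E\lambda_2(\nu)=\lambda_2(t)+O(1)$. QED

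### 2.3 Two idealized processes

We now let the degrees of $G\in\mathcal G(N,p)$ decrease independently of each other.

- **Sparse case.** Each end of each edge receives an independent lifetime, uniform on $[0,N]$. Let $X_i(s)$ count the ends at vertex $i$ with lifetime larger than $s$. It has law $\mathrm{Bin}(N-1,p\theta(s))$.
- **Dense case.** Each vertex $i$ independently puts the other vertices in a uniformly random order. Let $X_i(t)$ count its neighbors outside the first $t$ positions. It has law $\mathrm{Bin}(N-1-t,p)$. A similar representation is used for bootstrap percolation in [11].

Let $W(t)=\#\{i:X_i(t)<q\}$. Its mean $\lambda(t)$ is $\lambda_1(t)$ or $\lambda_2(t)$, respectively. With $M_0$ the number of edges of $G$, the *ideal backlog* is
$$H(t)=\frac1q\Bigl(2M_0\theta(t)^2-\sum_iX_i(t)1\{X_i(t)\ge q\}\Bigr)\quad\text{(sparse)},\qquad H(t)=W(t)-t\quad\text{(dense)}.$$

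**Lemma 4:** *The variable $\xi=(W(t_0)-\lambda(t_0))/\sqrt L$ is asymptotically standard normal. Uniformly in the integer $t$:*

*(a) $H(t_0)=(\xi-a)\sqrt L+o_P(\sqrt L)$;*

*(b) $H(t)\ge(\xi-a)\sqrt L+(t-t_0)^2/(7L)-o_P(\sqrt L)$ and $W(t)=\lambda(t)+o_P(L)$ for $0\le t\le4L$;*

*(c) almost surely, $H(t)\ge t/2$ for all $4L\le t\le2T$.*

**Proof:** *The normal law.* Let $I_i=1\{X_i(t_0)<q\}$. Given the lifetimes or the order belonging to $i$, the event $I_i=1$ is decreasing in the edges at $i$. By Harris' inequality, conditioning on it makes these edges stochastically fewer. So the $I_i$ are positively related.

The indicators $I_i$ and $I_j$ share only the pair $ij$. By Lemmas 1 and 3, its status changes the conditional mean of either one by $O(L/(N\ell))=O(1/q)$. Hence $\mathrm{Cov}(I_i,I_j)=O(\sigma^2/(Nq^2))$, and the bound (5) is $O(ze^{-z^2/2})\to0$. Since $\lambda(t_0)\sim L\to\infty$, the normal law follows.

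*Increments.* For $t\le4L$ put $D=|t-t_0|$. Up to sign, $W(t)-W(t_0)$ is a sum as in (4), with mean $O(D)$. Take
$$x=L^{-1/10}(\sqrt L+D^2/L).$$
Distinguishing $D\le L^{3/4}$ from $D>L^{3/4}$ shows that the exponent in (4) is at least $cL^{1/20}$. So almost surely, for all $t\le 4L$,
$$\bigl|W(t)-\lambda(t)-\xi\sqrt L\bigr|\le L^{-1/10}(\sqrt L+D^2/L). \tag{6}$$
For $4L\le t\le2T$, inequality (4) gives $P(W(t)<3\lambda(t)/4)\le2e^{-t/20}$, and the sum of these bounds tends to zero. With Lemma 3, this proves the dense case.

*The sparse case.* Put $Y=\sum_iX_i$ and $R=\sum_i(q-X_i)_+$. Then
$$qH=(2M_0\theta^2-Y)+qW-R,\qquad qEH(t)=(N-1)p\,\theta(t)\,(\Lambda(t)-t).$$
The second identity uses $E[X_i;X_i\ge q]=(N-1)y\psi(y)$ with $y=p\theta(t)$.

Given $M_0$, the process $Y/\theta$ is a martingale with variance $2M_0(1-\theta)/\theta$. Doob's inequality gives $Y=2M_0\theta+O_P(\sqrt{qT})$ uniformly on $[0,2T]$. Also $2M_0=N(N-1)p+O_P(\sqrt{Nq})$. As $z=o(q)$, we obtain uniformly
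$$2M_0\theta^2-Y=-(N-1)p\,\theta(t)\,t+o_P(q\sqrt L). \tag{7}$$
The first term on the right is the mean of the left side.

The quantity $R/q$ and its increments are also sums as in (4). Lemma 1 gives $ER(t)/q=o(\lambda(t))$, so $(R-ER)(t_0)=o_P(q\sqrt L)$. For $s\le4L$,
$$\frac{d}{ds}ER(s)\le\frac{Nq\,P(X_i(s)\le q)}{N-s}=O(q).$$
The increments of $(R-ER)/q$ from $t_0$ therefore obey the bound in (6). Since $(N-1)p\theta\sim q$, Lemma 3(ii) now gives (a) and (b).

By (4), almost surely $R(t)/q\le\lambda(t)/4$ for all $4L\le t\le2T$. There (7) gives $H(t)\ge\lambda(t)/2-(1+o_P(1))t$, which proves (c). QED

### 2.4 There are no small cores

**Lemma 5:** *Almost surely, $G$ has no non-empty subgraph of minimum degree at least $q$ on at most $N-T$ vertices.*

**Proof:** By (3), a given set of $n=N-t$ vertices induces minimum degree at least $q$ with probability at most $P(\mathrm{Bin}(n-1,p)\ge q)^{n/2}$. We sum over the sets in three ranges.

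For $T\le t\le z^3L$, we have $t=o(N)$ and $\lambda_2(t)\ge\lambda_2(T)\ge Le^{z/2}$. Also $\binom Nt\le e^{z^5L}$. The total is at most $z^3L\exp(z^5L-Le^{z/2}/3)\to0$.

For $z^3L\le t\le N/100$, the binomial has mean at most $q-z^2\sigma/2$ and variance $O(\sigma^2)$. So it reaches $q$ with probability below $1/2$. The total is at most $Ne^{0.06N}2^{-0.49N}\to0$.

For $q<n\le0.99N$, the ratio $x=(n-1)p/q$ is at most $(n/N)^{1/2}<0.995$. Chernoff's bound gives
$$P(\mathrm{Bin}(n-1,p)\ge q)\le(xe^{1-x})^q\le(n/N)^{cq}.$$
Since $q\to\infty$, the total is at most $\sum_{n>q}(eN/n)^n(n/N)^{cqn/2}\le\sum_{n>q}e^{-n}\to0$. QED

## 3 The core algorithm on a random graph

Let $M_t$ be the number of edges of $G_t$. Let $K_t$ count the vertices that have been removed or are light at time $t$. We define a rescaled time $s_t$ and the *true backlog* $B_t$ as follows.

- In the sparse case, $M_t=M_0\theta(s_t)^2$, and $qB_t$ is the total degree of the light vertices of $G_t$.
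- In the dense case, $s_t=t$, and $B_t$ is the number of light vertices of $G_t$.

Almost surely $2M_0\sim Nq$, and we assume this below. A step removes fewer than $q$ edges. So for $t\le T$ we have $2M_t\sim Nq$ and $s_t\le(1+o(1))T$, and each step increases $s_t$ by at most $2$.

**Proposition 6:** *There are a deterministic $h=o(\sqrt L)$ and a coupling with the idealized process such that the following holds almost surely. For all $t\le\min(\tau,T)$, for $t^-=\max(0,\lfloor s_t-h\rfloor)$, and for every integer $t^+\in[s_t+h,s_t+h+2]$,*
$$W(t^-)\le K_t\le W(t^+),\qquad H(t^-)-o(\sqrt L)\le B_t\le H(t^+)+o(\sqrt L).$$

It suffices to show that the degree $d_t(w)$ of each remaining vertex satisfies
$$X_w(t^+)\le d_t(w)\le X_w(t^-). \tag{8}$$
Indeed, a removed vertex was light when it was removed, so it has $X_w(t^+)<q$ from then on. Thus (8) bounds both $K_t$ and the total degree of the heavy vertices. In the sparse case, use in addition $2M_t=2M_0\theta(t^\pm)^2+O(q(h+2))$.

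### 3.1 Exchanging neighbors

We first reveal the degree sequence of $G$. In each step we then reveal the neighbors of $u$ one at a time, in uniformly random order. If $\rho>1/2$, we reveal its non-neighbors instead. We call these vertices the *picks*. A *candidate* is a vertex of $G_t$ other than $u$ that has not yet been picked in the current step.

Given the history, $G_t$ is uniform among the graphs that have its degree sequence and agree with the picks of the current step. Probabilities concerning the current step are conditional on the history, and we write $d_w=d_t(w)$.

Put $\Delta=C_0(\sigma\sqrt{\ln N}+\ln N)$, with $C_0$ a large constant. Call $G_t$ *balanced* if all its degrees lie in $[q-\Delta,q+\Delta]$. Almost surely the initial degrees are within $\Delta/2$ of $q$.

If $q\le\Delta$, such a graph stays balanced trivially. Otherwise, the estimates below show that in a balanced graph a given vertex is adjacent to $u$ with probability at most $4\rho$. Its loss of degree is then dominated by a binomial variable of mean $O(\rho T)=O(\sigma)$. Almost surely all these losses are below $\Delta/2$. We may therefore stop the analysis at the first unbalanced graph, which almost surely does not occur by time $T$.

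Let $w,v$ be candidates, and let $P_w$ be the probability that $uw$ is an edge. Let $\mathcal C$ be the set of common neighbors of $w$ and $v$. Let $\mathcal X$ be the set of other vertices adjacent to exactly one of them. Put $J=|\mathcal C|+1\{wv\in G_t\}$, so that $|\mathcal X|=d_w+d_v-2J$.

Condition on $G_t-\{w,v\}$, on $\mathcal C$, on $\mathcal X$ and on the pair $wv$. Then the neighbors of $w$ in $\mathcal X$ form a uniformly random subset of size $d_w-J$. Hence
$$P_w=P(u\in\mathcal C)+E\Bigl[\frac{d_w-J}{|\mathcal X|};\,u\in\mathcal X\Bigr], \tag{9}$$
and the same holds with $w$ and $v$ interchanged.

### 3.2 The case $q\le N^{3/4}$

**Edge probabilities.** Put
$$\pi=\frac{2(q+\Delta)^2}{Nq}=O(N^{-1/4}),\qquad\eta=\frac{\Delta\pi}q=O\Bigl(\frac{\sigma\ln^3N}N\Bigr).$$
Let $F$ be a feasible set of $O(q)$ edges that includes those to the current picks. For $xy\notin F$ we claim
$$P(xy\in G_t\mid F\subset G_t)\le\frac{2d_xd_y}{Nq}\le\pi. \tag{10}$$
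To see this, replace $xy$ and an oriented edge $x'y'\notin F$ by $xx'$ and $yy'$. At least $2M_t-O((q+\Delta)^2)\sim Nq$ choices produce a simple graph, and each resulting graph arises in at most $d_xd_y$ ways.

**Lemma 7:** *The ratio $P_w/d_w$ is the same for all candidates of positive degree, up to a factor $1+O(\eta)$.*

**Proof:** Let $v$ be a candidate of largest degree. The candidates have total degree $(1+o(1))Nq$, so $d_v\ge q/2$. From (9),
$$\frac{P_w}{d_w}-\frac{P_v}{d_v}=\frac{d_v-d_w}{d_wd_v}\Bigl(P(u\in\mathcal C)-E\Bigl[\frac J{|\mathcal X|};\,u\in\mathcal X\Bigr]\Bigr). \tag{11}$$
By (10), $P(u\in\mathcal C)\le2P_vd_w/N$. The first term thus contributes $O(\Delta/N)P_v/d_v$.

Now let $u\in\mathcal X$, and write $\mathcal C'=\mathcal C\setminus\{u\}$ and $J'=|\mathcal C'|+1\{wv\in G_t\}$. Then $J=J'$. We always have $d_v-d_w\le|\mathcal X|$, and $|\mathcal X|\ge d_v/2$ if $J\le d_v/2$. Therefore
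$$\frac{(d_v-d_w)J}{|\mathcal X|}\le\frac{4\Delta}{d_v}J'+J'1\{J'>d_v/2\}.$$

Condition on $uw$ being an edge, or on $uv$ being an edge. In either case, (10) gives $EJ'\le2\pi d_w$. It also bounds the tenth factorial moment of $|\mathcal C'|$ by $(\pi d_w)^{10}$. Since $d_v\to\infty$, it follows that
$$E[J';J'>d_v/2]\le Cd_v^{-9}(\pi d_w)^{10}\le Cd_w\pi^{10}.$$
The second term of (11) is consequently at most
$$C\Bigl(\frac{\Delta\pi}{d_v}+\pi^{10}\Bigr)\frac{P_w+P_v}{d_v}=O(\eta)\Bigl(\frac{P_w}{d_w}+\frac{P_v}{d_v}\Bigr).$$
Since $\Delta/N\le\eta$, the lemma follows. QED

Write the probability that $w$ is the next pick as $d_wr_w$, and put $\bar r=1/(2M_t)$. By Lemma 7, $r_w$ is $1+O(\eta)$ times the reciprocal of the total degree of the candidates. So
$$r_w=\bar r\,(1+O(N^{-1/4}))\ \text{ for every pick},\qquad r_w=\bar r\,(1+O(\eta))\ \text{ for the first pick}. \tag{12}$$
We set $r_w=\bar r$ for isolated candidates, and $r_w=0$ for vertices already picked in the current step.

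**Clocks.** We generate the picks by a threshold construction in the style of Sellke [12]. Each edge end $e$ receives an independent exponential threshold $E_e$ of mean one. Each vertex $w$ has a clock, which starts at zero and runs at speed $r_w$. When the clock reaches a threshold of $w$, that threshold is used up and $w$ is picked.

By lack of memory, the picks have the correct law. The total rate is one, so the waiting times $\omega_j$ are independent exponentials of mean one, independent of the picks.

Let $A_w(t)$ be the reading of the clock after $t$ steps. Then $d_t(w)$ is the number of thresholds of $w$ exceeding $A_w(t)$. We define the lifetimes of Sec. 2.3 as $N(1-e^{-E_e})$. To obtain (8), it remains to prove that, uniformly in $t$ and in the remaining vertices $w$,
$$A_w(t)=-\ln\theta(s_t)+o_P(\sqrt L/N). \tag{13}$$

Summing over all picks $j$ so far, with $\bar r_j$ and $r_{w,j}$ the values in force, we have
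$$A_w(t)=\sum_j\bar r_j+\sum_j\bar r_j(\omega_j-1)+\sum_j(r_{w,j}-\bar r_j)\omega_j .$$
The first sum is $\frac12\ln(M_0/M_t)+O(T/N^2)=-\ln\theta(s_t)+O(1/N)$.

The second sum does not depend on $w$. It is a martingale of variance $O(T/(qN^2))=o(L/N^2)$, so Doob's inequality controls it.

Let $\Gamma$ be the contribution of one step to the third sum, and take expectations at the start of that step. If $d_w=0$, then $\Gamma=0$. Otherwise, the expected sum of the $r_{w,j}$ over the step is exactly $P_w/d_w$. This equals $d_u$ times the value of $r_w$ at the first pick. By (12), $E\Gamma=O(\eta/N)$. These means add up to $o(\sqrt L/N)$, because
$$z\sqrt L\,\eta=O(q^{1/4}N^{-1/2}\ln^4N)\to0 .$$

Let $\Omega$ be the duration of the step. It is a sum of fewer than $q$ exponentials, so $E(\Omega/q)^m\le m!$. By (12),
$$|N\Gamma|\le C\,(\Omega/q)\bigl(N^{-1/4}+1\{w\text{ is picked}\}\bigr).$$
With (10) this gives $E|N\Gamma|^m\le m!\,C^mN^{-1/4}$ for $m\ge1$. Hence, for $|\beta|\le c$,
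$$Ee^{\beta N(\Gamma-E\Gamma)}\le e^{C\beta^2N^{-1/4}}.$$

Choose $\beta=\pm N^{1/10}/\sqrt L\to0$, so that $\beta^2N^{-1/4}T\to0$. Apply the maximal inequality for the exponential supermartingale. The partial sums of $N(\Gamma-E\Gamma)$ stay within $N^{-1/20}\sqrt L$ of zero, except with probability $O(e^{-N^{1/20}})$. A union bound over $w$ proves (13), and with it Proposition 6 in the sparse case.

### 3.3 The case $q>N^{3/4}$

**Edge probabilities.** Here $\Delta=O(\sigma\sqrt{\ln N})=o(\sigma^2)$. Let $\mathcal E$ be the event that, in $G_0$, every pair of vertices has $|\mathcal X|\ge\sigma^2$. The mean of $|\mathcal X|$ is $(2+o(1))\sigma^2$, so $P(\mathcal E^c)\le N^{-5}$. By Doob's inequality, the conditional probability of $\mathcal E^c$ almost surely stays below $N^{-4}$ throughout the exposure. We stop if it does not.

In a balanced graph each vertex has lost at most $2\Delta$ neighbors. So $|\mathcal X|\ge\sigma^2/2$ on $\mathcal E$.

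Let $Q_w$ be the probability that the candidate $w$ is among the remaining picks of the step. Thus $Q_w=P_w$ if $\rho\le1/2$, and $Q_w=1-P_w$ otherwise. In both cases $P(u\in\mathcal X)\le Q_w+Q_v$, and (9) gives
$$|Q_w-Q_v|\le\frac{4\Delta}{\sigma^2}(Q_w+Q_v)+N^{-4}.$$
Since $\max_vQ_v\ge1/N$, all candidates satisfy
$$1-\varepsilon\le\frac{Q_w}{\max_vQ_v}\le1,\qquad\varepsilon=O(\Delta/\sigma^2). \tag{14}$$

**Clocks.** In each step we now give every vertex a fresh clock and one fresh threshold $-\ln(1-U_{t,w})$. The $U_{t,w}$ are independent and uniform on $[0,1]$. The clock of a candidate runs at the speed in (14), and the candidate is picked when its threshold is reached. Again the picks have the correct law.

If the step has duration $\Omega$, put $x=1-e^{-\Omega}$. By concavity, the set of picks contains all candidates with $U_{t,w}\le(1-\varepsilon)x$. It contains none with $U_{t,w}>x$.

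Put $\hat p=p$ if $\rho\le1/2$, and $\hat p=1-p$ otherwise. Then $N\hat p$ is of order $\sigma^2$, and the number of picks is $N\hat p+O(\Delta)$. Apply Chernoff's bound to the numbers of candidates with $U_{t,w}\le\hat p\pm C\Delta/N$, for large $C$. Almost surely, in every step, these two numbers lie on either side of the number of picks. Consequently both $x$ and $(1-\varepsilon)x$ equal $\hat p+O(\Delta/N)$.

If $\rho>1/2$, we now rename $1-U_{t,w}$ as $U_{t,w}$. In either case, almost surely
$$U_{t,w}\le p-C\Delta/N\ \Rightarrow\ uw\in G_t,\qquad U_{t,w}>p+C\Delta/N\ \Rightarrow\ uw\notin G_t .$$

We realize the idealized process by $X_w(0)=d_0(w)$ and
$$X_w(t+1)=X_w(t)-1\{U_{t,w}\le X_w(t)/(N-1-t)\}.$$
Almost surely all ratios $X_w(t)/(N-1-t)$ with $t\le2T$ equal $p+O(\Delta/N)$. So the true and the ideal degree of $w$ change differently only in steps with $|U_{t,w}-p|\le C\Delta/N$. The number of such steps up to time $T$ is binomial, with mean
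$$O(T\Delta/N)=O\bigl((1-\rho)\sqrt{\ln N}\bigr). \tag{15}$$

Suppose first that $N-q\ge N^{1/10}$. Then $\rho^2L\ge N^{1/25}$, so $h=\lceil\rho^{-1}\ln^2N\rceil$ is $o(\sqrt L)$. By (15), almost surely $|d_t(w)-X_w(t)|=O(\ln N)$ for all $t$ and all remaining $w$. Each decrement $X_w(t)-X_w(t+h)$ has law $\mathrm{Bin}(h,p)$, and almost surely all of them exceed $\frac12\ln^2N$. This proves (8).

Suppose finally that $N-q<N^{1/10}$, so that $T=O(\sigma)$. In either process, only vertices of initial degree below $q+T$ can become light by time $T$. By Lemma 1, their expected number is at most $Le^{O(z)}\le N^{1/20+o(1)}$. By (15), each of them has an exceptional step with probability at most $N^{-9/10+o(1)}$. Almost surely none does, and then $K_t=W(t)$ and $B_t=H(t)$. This completes the proof of Proposition 6, here with $h=0$.

### 3.4 The phase transition

**Proof of Theorem 1:** Fix $\epsilon>0$. The following statements hold outside an event of probability $o(1)$.

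Suppose that $\xi>a+\epsilon$. By Lemma 4, $H(t)\ge\epsilon\sqrt L/2$ on the whole range $[0,2T]$. Proposition 6 gives $B_t>0$ for all $t\le\min(\tau,T)$. So $\tau>T$, and the core is empty by Lemma 5.

Suppose that $\xi<a-\epsilon$. If $s_t$ reached $t_0-h-2$ at some time $t\le\min(\tau,T)$, we could take $t^+=t_0$ at the first such time. Then $B_t\le H(t_0)+o(\sqrt L)<0$, which is impossible. Hence we may always choose $t^+\le t_0$, and
$$t\le K_t\le W(t_0)=(1+o_P(1))L<T .$$
The algorithm therefore halts with $\tau\le(1+o_P(1))L$, and the core is non-empty. Since $\xi$ is asymptotically standard normal and $\epsilon$ is arbitrary, (i) follows.

At the halting time $B_\tau=0$, so $H(t^-)\le o(\sqrt L)$. Lemma 4(b) forces $t^-=t_0+O_P(L^{3/4})$. Thus $\tau=K_\tau\ge W(t^-)=(1+o_P(1))L$, which proves (ii). QED

### 3.5 The case $N-q=O(\ln N)$

**Proof of Theorem 2:** In this proof, degrees and edges refer to the complement graph. Its edge probability is $\bar p=1-p$, and we put $d=N\bar p=O(\ln N)$. After $t$ removals, a vertex is light exactly when its remaining degree exceeds $k-t$.

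Let $W(t)$ count the vertices of initial degree larger than $k-t$, and let $\mu(t)=EW(t)$. Then $\mu(0)\to\mu$. Let $t_1$ be the first $t$ with $\mu(t)\ge\ln^3N$. Since $k\ge1$, we have $\mu(0)\le Nd^2$. So $d\ge cN^{-1/2}$, $\mu(k)\ge c\sqrt N$ and $1\le t_1\le k$.

*Growth of the means.* Set $\alpha=\infty$ if $\gamma=0$. For $t<t_1$ and $j=k-t+1$ we have $P(\deg\ge j)=N^{-1+o(1)}$. We claim that $j/d\to\alpha$ uniformly.

If $\gamma>0$, Stirling's formula gives $j\ln(j/d)-j+d\sim\ln N$. Used first for $t=0$, this yields $k/d\to\alpha$, and then $j\sim k$. If $\gamma=0$, a bounded $j/d$ would give $P(\deg\ge j)\ge e^{-O(j)}=N^{-o(1)}$, a contradiction. This proves the claim.

Consecutive binomial probabilities near $j$ have ratio asymptotic to $j/d$. Hence $\mu(t+1)/\mu(t)\to\alpha$ uniformly for $t<t_1$.

*Late halting.* Let $t_1\le t\le k$. In a given set of $N-t$ vertices, each vertex has more than $k-t$ neighbors within the set with probability at least $(1-o(1))\mu(t)/N$. By (3), the probability that the core has $N-t$ vertices is at most $N^t\exp(-\frac13\ln^3N)$. The sum over these $t$ tends to zero. For $t>k$, a non-empty core of that order is impossible.

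*Early halting.* Let $S$ be the set counted by $W(t_1-1)$. Given that a specified edge is present, each of its ends lies in $S$ with probability
$$O\bigl(E[\deg;\deg>k-t_1+1]/d\bigr)=O\bigl(\ln^4N/(Nd)\bigr),$$
independently of the other end. So $S$ spans $O(\ln^8N/(Nd))=o(1)$ edges in expectation.

Before time $t_1$, only vertices of $S$ can be light. If $S$ spans no edge, removals do not change their degrees. Almost surely, then, the core is non-empty exactly when $W(t)\le t$ for some $t<t_1$.

If $\mu(t)\ge2t$, then (4) gives $P(W(t)\le t)\le2e^{-\mu(t)/24}$. By the growth of $\mu(t)$, all $t\geq t_2$ together contribute a probability whose upper limit tends to zero as $t_2\to\infty$. If $\gamma=0$, already the values $t\ge1$ contribute $o(1)$.

*The Poisson limit.* If $\gamma=0$, apply (5) to $W(0)$. The sum of covariances is at most twice the expected number of edges in $S$. So $P(W(0)=0)\to e^{-\mu}$.

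If $\gamma>0$, fix finitely many vertices and condition on the pairs among them. Their degrees become independent. The probability of exceeding $k-t$, or of equaling $k-t$, changes by a bounded factor for fixed $t$. It changes by a factor $1+o(1)$ if none of the pairs is an edge, which has probability $1-o(1)$. Thus the joint factorial moments of $W(0),W(1)-W(0),\dots$ converge to those of independent Poisson variables. So $(W(t))_t$ converges to $(\Pi(\mu\alpha^t))_t$ in finite-dimensional distributions, and the theorem follows. QED

## 4 Results for random-graph coloring

The *degeneracy* $\mathrm{dgn}(G)$ is the largest $q$ for which the $q$-core is non-empty. As explained in [1], reversing the core algorithm colors a graph with $q$ colors whenever its $q$-core is empty. So $\mathrm{dgn}(G)+1$ is the least number of colors for which this procedure carries a guarantee. We can now give its distribution. The result concerns the core method: it gives no new bound on the chromatic number.

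The sequence $p_q$ is increasing in $q$. We interpolate it linearly, and let $\kappa=\kappa(N,p)$ be the real index at which it equals $p$.

**Theorem 3:** *Let $Np\to\infty$ and $N(1-p)/\ln N\to\infty$, and put*
$$v=\Bigl(\frac{Np^3(1-p)}{\ln(Np/(1-p))}\Bigr)^{1/4}.$$
*Then, uniformly over the integers $q$,*
$$P\bigl(\mathrm{dgn}(\mathcal G(N,p))\ge q\bigr)=\Phi\Bigl(\frac{\kappa-q}v\Bigr)+o(1).$$
*In particular, the degeneracy is concentrated on two values if and only if $p=o((\ln N/N)^{1/3})$. If $p\gg(\ln N/N)^{1/3}$, then $(\mathrm{dgn}-\kappa)/v$ is asymptotically standard normal.*

**Proof:** Put $\sigma_p^2=Np(1-p)$ and $z_p^2=\ln(Np/(1-p))$. Consider the integers $q$ in $[Np-3z_p\sigma_p,\,Np]$. They satisfy (1), with $\sigma\sim\sigma_p$, $z\sim z_p$ and $p_q\sqrt L\sim v$. Our estimates are uniform over this range, because they hold for every sequence $q(N)$ in it. Lemma 2 gives $\kappa=Np-(1+o(1))z_p\sigma_p$.

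Evaluating the two minima at each other's minimizers shows that $p_{q+1}-p_q$ lies between the values of
$$\frac y{\psi_{q+1}(y)}-\frac y{\psi_q(y)}=\frac{y\,b(q-1;N-2,y)}{\psi_q(y)\psi_{q+1}(y)}$$
at $y=y_{q+1}$ and at $y=y_q$. By Lemmas 1 and 2, both values are $(1+o(1))/N$. Hence $N(p-p_q)=(1+o(1))(\kappa-q)$, and (2) gives the formula in this range. Since $v=o(\sigma_p)$, monotonicity extends it to all $q$.

If $v\to0$, the formula puts all but $o(1)$ of the mass on two consecutive integers. If $v$ is bounded below along a subsequence, no two integers carry almost all of the mass there. Under our assumptions, $v\to0$ exactly when $Np^3/\ln N\to0$, and $v\to\infty$ when $Np^3/\ln N\to\infty$. QED

> **Example: the uniform random graph.** Let $p=1/2$, and write $Ny_q=q+\zeta\sigma$ for $q$ near $\kappa$. The local de Moivre–Laplace theorem turns $q\,b(q-1;N-2,y_q)\sim1$ into $\zeta^2=\ln N-\ln2\pi+o(1)$, where $\pi$ is now the usual constant. By Lemma 2, $Np_q=q+\sigma(\zeta+(1+o(1))/z)$. Therefore
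> $$\kappa=\frac N2-\frac12\sqrt{N\bigl(\ln N+2-\ln2\pi+o(1)\bigr)} .$$
> The degeneracy of a uniformly random graph on $N$ vertices is asymptotically normal around $\kappa$, with standard deviation $\frac12(N/\ln N)^{1/4}$.
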